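# A classification-free proof of Lesin's theorem on the Mumford–Tate conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a $g$-dimensional abelian variety over a number field, with imaginary quadratic endomorphism algebra and a semistable fibre of toric rank $2r>0$, where $\gcd(r,g)=1$. Lesin proved the Mumford–Tate conjecture for $A$ outside an explicit list of pairs $(r,g)$. We give a short proof that uses no classification of minuscule representations, of quadratic modules, or of simple Lie algebras. They are replaced by one trace computation on the image of a highest root vector. The proof also covers each excluded pair for all signatures except at most one.

## 1. The theorem

Let $A$ be an abelian variety of dimension $g$ over a number field $K\subset\mathbb C$. Assume that $k=\operatorname{End}(A_{\bar K})\otimes\mathbb Q$ is an imaginary quadratic field. The *signature* $\{p,q\}$ consists of the multiplicities of the two embeddings of $k$ in $\operatorname{Lie}(A_{\mathbb C})$, so $p+q=g$.

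Put $V=H_1(A(\mathbb C),\mathbb Q)$ and $V_\ell=V\otimes\mathbb Q_\ell$, and fix a polarization. We write

- $\mathfrak u$ for the centralizer of $k$ in $\mathfrak{sp}(V)$, and $\mathfrak{su}\subset\mathfrak u$ for the elements of $k$-linear trace zero;
- $\mathfrak h\subset\mathfrak u$ for the Lie algebra of the Hodge group;
- $\mathfrak G_\ell\subset\mathfrak{gsp}(V_\ell)$ for the Lie algebra of the image of $\operatorname{Gal}(\bar K/K)$, and $\mathfrak g_\ell=\mathfrak G_\ell\cap\mathfrak{sl}(V_\ell)$.

The Mumford–Tate conjecture states that $\mathfrak g_\ell=\mathfrak h\otimes\mathbb Q_\ell$.

Call a triple $(r,g,\{p,q\})$ *exceptional* if it is
$$
\bigl(15,\ 56,\ \{21,35\}\bigr)\qquad\text{or}\qquad
\Bigl(m-1,\ \tfrac{m(m+1)}2,\ \bigl\{m,\tfrac{m(m-1)}2\bigr\}\Bigr)\quad\text{with } m\ge4 .
$$

**Theorem.** *Suppose that $A$ has semistable reduction of toric rank $2r>0$ at a finite place $v$, that $\gcd(r,g)=1$, and that $(r,g,\{p,q\})$ is not exceptional. Then $\mathfrak g_\ell=\mathfrak h\otimes\mathbb Q_\ell$ for every prime $\ell$. Moreover, $\mathfrak h=\mathfrak{su}$ if $p=q$, and $\mathfrak h=\mathfrak u$ if $p\neq q$.*

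### Previous work

Lesin [Le, Main Theorem and 6.4] proved the conjecture in this setting when $(r,g)$ is neither $(15,56)$ nor of the form $(m-1,m(m+1)/2)$. His proof uses:

1. the theorem that the representations involved are minuscule and of classical type, with the list of such representations ([Se2], [De1]; see [Pi, Cor. 5.11] for the general $\ell$-adic statement);
2. Premet and Suprunenko's classification of inclusions between quadratic modules, and their rank formulas [PS];
3. a case analysis through types $A$, $B$, $C$, $D$;
4. a separate non-self-duality theorem for the semisimple parts;
5. the equality of the centres of $\mathfrak g_\ell$ and $\mathfrak h\otimes\mathbb Q_\ell$ (see [Va, Thm. 1.3.1]).

I know of no other proof of his theorem. The closest later work also rests on classification. Vasiu [Va] obtains unitary cases from conditions on the signature, using the classification of Mumford–Tate pairs. Gajda and Hindry [GH], extending Pink [Pi] and Hall [Ha], treat bad reduction when the endomorphism algebra is $\mathbb Q$ or a quaternion algebra over $\mathbb Q$. They use the minuscule table and [PS].

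### What is new

The proof below uses none of items 1–5. Its arithmetic inputs are the general theorems listed in §3, all of which Lesin also uses. Its Lie theory is textbook material: roots, highest weights and the isomorphism theorem [Hu], and the Jacobson–Morozov theorem. The new step is Step 3 of §2, which handles every root system other than type $A$ at once.

The Theorem contains Lesin's and is slightly stronger, since each of his excluded pairs is now excluded for at most one signature. In particular, there are no exceptions in the Weil case $p=q$. We make no claim about the conjecture for the exceptional triples.

The use of the inertia nilpotent, and the statement of Step 1, are due to Lesin. Combining an operator with two eigenvalues and a coprimality condition goes back to Serre [Se1] and Ribet [Ri]. That root vectors act with square zero is noted in [Se2]. The divisibility in Step 2 is the integrality of Dynkin's index [Dy]. The features of the highest root used in Steps 3 and 4 are familiar from the extended Dynkin diagrams. We prove what we need of all these.

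## 2. The linear algebra

Let $C$ be an algebraically closed field of characteristic $0$, and let $W$ be a $C$-vector space of dimension $g$.

**Proposition.** *Let $\mathfrak g\subset\mathfrak{gl}(W)$ be a Lie algebra acting irreducibly, and put $\mathfrak s=[\mathfrak g,\mathfrak g]$. Suppose that $\mathfrak g$ contains*

- *an element $J$ with $J^2=1$, whose two eigenspaces have dimensions $p,q>0$;*
- *an element $N$ with $N^2=0$, whose rank $r>0$ is prime to $g$.*

*Then at least one of the following holds:*

- **(a)** *$\mathfrak s=\mathfrak{sl}(W)$;*
- **(b)** *$p=q$, and $W\cong W^*$ as $\mathfrak s$-modules;*
- **(c)** *$(r,g,\{p,q\})$ is exceptional.*

*Proof.* By irreducibility, $\mathfrak s$ is semisimple and $\mathfrak g$ is $\mathfrak s$ or $\mathfrak s\oplus C\cdot1$ [Hu, 19.1]. So $\mathfrak s$ acts irreducibly and contains $N$ and
$$J_0=J-c,\qquad\text{where } c=\operatorname{tr}(J)/g .$$

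If $(e,h,f)$ is an $\mathfrak{sl}_2$-triple in $\mathfrak{gl}(W)$ with $e^2=0$, then $W$ is a sum of trivial and two-dimensional $\mathfrak{sl}_2$-modules. Hence
$$
h\text{ has eigenvalues in }\{0,\pm1\},\qquad \ker(h-1)=eW,\qquad \operatorname{tr}(h^2)=2\operatorname{rk}e. \tag{1}
$$

**Step 1. The algebra $\mathfrak s$ is simple.**

Otherwise $\mathfrak s=\mathfrak s_1\times\mathfrak s_2$ and $W=W_1\otimes W_2$ with $\dim W_i>1$. Write $N=N_1\otimes1+1\otimes N_2$ with $N_i$ traceless. Then
$$0=N^2=N_1^2\otimes1+2N_1\otimes N_2+1\otimes N_2^2 .$$
Taking the traceless part in each tensor factor gives $N_1\otimes N_2=0$. If, say, $N_2=0$, then $\dim W_2$ divides both $r$ and $g$, a contradiction.

**Step 2. The rank $d$ of a highest root vector divides $r$.**

The operator $\operatorname{ad}J_0$ is semisimple, with eigenvalues in $\{0,\pm2\}$. Choose a Cartan subalgebra $\mathfrak t$ of $\mathfrak s$ containing $J_0$, and simple roots $\alpha_i$ for which $J_0$ is dominant. Write $\alpha^\vee\in\mathfrak t$ for the coroot of a root $\alpha$, and choose root vectors with $[X_\alpha,X_{-\alpha}]=\alpha^\vee$. Let $\theta$ be the highest root. It is dominant and long, and it involves every simple root [Hu, 10.4].

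Since $J_0\ne0$, we have $\theta(J_0)=2$, that is, $[J,X_\theta]=2X_\theta$. So $X_\theta$ kills $\ker(J-1)$ and maps $\ker(J+1)$ into $\ker(J-1)$. In particular $X_\theta^2=0$. Put
$$U=X_\theta W,\qquad d=\dim U>0 .$$
By (1),
$$
U=\ker(\theta^\vee-1),\qquad \operatorname{tr}\bigl((\theta^\vee)^2\bigr)=2d,\qquad J|_U=1. \tag{2}
$$

Since $\mathfrak s$ is simple, the form $\operatorname{tr}(xy)$ is a multiple of the Killing form, and (2) fixes the multiple. Thus for every root $\alpha$ and every $y\in\mathfrak t$,
$$\operatorname{tr}(\alpha^\vee y)=d\,\varepsilon_\alpha\,\alpha(y),\qquad\text{where }\varepsilon_\alpha=|\theta|^2/|\alpha|^2\in\{1,2,3\}.$$

By Jacobson–Morozov, $N$ belongs to an $\mathfrak{sl}_2$-triple $(N,H,N')$ in $\mathfrak s$. No relation between $N$ and $J$ is assumed, so we may conjugate this triple and suppose that $H$ lies in $\mathfrak t$ and is dominant. The eigenvalues of $H$ in every finite-dimensional $\mathfrak s$-module are integers, so $H=\sum n_i\alpha_i^\vee$ with $n_i\in\mathbb Z$. By (1),
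$$
r=\tfrac12\operatorname{tr}(H^2)=d\Bigl(\sum_i \varepsilon_{\alpha_i}n_i^2+\sum_{i<j}\varepsilon_{\alpha_i}\,\alpha_i(\alpha_j^\vee)\,n_in_j\Bigr).
$$
So $d\mid r$, and in particular $\gcd(d,g)=1$.

Call a simple root $\alpha$ *attached* if $\alpha(\theta^\vee)>0$. At least one simple root is attached, and the unattached ones are orthogonal to $\theta$.

**Step 3. If exactly one simple root is attached, then (b) holds.**

By (2), $U$ is stable under $\mathfrak t$. Consider the linear form $y\mapsto\operatorname{tr}(y|_U)$ on $\mathfrak t$.

If a simple root $\alpha$ is not attached, then $X_{\alpha}$ and $X_{-\alpha}$ commute with $\theta^\vee$, so they preserve $U$. Their commutator $\alpha^\vee$ therefore has trace $0$ on $U$. These coroots span the hyperplane $\ker\theta$, so our form is a multiple of $\theta$. Evaluating at $\theta^\vee$ gives
$$
\operatorname{tr}(y|_U)=\frac d2\,\theta(y)\qquad\text{for all }y\in\mathfrak t. \tag{3}
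$$

Take $y=J_0$ in (3). By (2) we get $d(1-c)=d$, so $c=0$ and $p=q$. Thus $g$ is even, and so $d$ is odd.

Now take $y=\beta^\vee$, for any root $\beta$. The left side of (3) is an integer, so $\theta(\beta^\vee)$ is even. If $\beta\ne\pm\theta$ lies in the Weyl orbit of $\theta$, then $|\theta(\beta^\vee)|<2$ by Cauchy–Schwarz, so $\beta$ is orthogonal to $\theta$.

It follows that any two non-proportional roots in this orbit are orthogonal. The orbit spans $\mathfrak t^*$, because the Weyl group acts irreducibly [Hu, 10.4]. So it contains an orthogonal basis, and the product of the corresponding reflections is $-1$. The weights of $W$, with multiplicities, are therefore invariant under $-1$, and $W\cong W^*$.

**Step 4. If at least two simple roots are attached, then $W$ is an exterior power.**

Let $\alpha_1,\dots,\alpha_m$, with $m\ge2$, be a path in the Dynkin diagram joining two attached roots. Each partial sum $\alpha_1+\dots+\alpha_i$ with $i<m$ has negative inner product with $\alpha_{i+1}$. By induction, $\beta=\alpha_1+\dots+\alpha_m$ is a root [Hu, 9.4].

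We have $\beta(\theta^\vee)\ge2$ and $|\beta|\le|\theta|$, so $\beta=\theta$ by Cauchy–Schwarz. Hence the path contains every simple root. The number
$$\theta(\alpha_i^\vee)=2+\sum_{j\ne i}\alpha_j(\alpha_i^\vee)$$
is at least $0$ for all $i$, and at least $1$ for $i=1,m$. Every term of the sum is at most $0$, and those with $j=i\pm1$ are at most $-1$. So the terms with $j=i\pm1$ equal $-1$ and the others vanish. This is the Cartan matrix of $\mathfrak{sl}_{m+1}$.

Identify $\mathfrak s$ with $\mathfrak{sl}_{m+1}$, with its diagonal Cartan subalgebra and usual simple roots. By (1), the highest weight of $W$ takes a value at most $1$ on $\theta^\vee=\sum\alpha_i^\vee$. It is nonzero, so it is a fundamental weight. Reversing the path if necessary, we get
$$
W=\textstyle\bigwedge^s C^{m+1},\qquad 1\le s\le\frac{m+1}2,\qquad g=\binom{m+1}{s},\qquad d=\binom{m-1}{s-1}.
$$
For the value of $d$, note that $\theta^\vee=\operatorname{diag}(1,0,\dots,0,-1)$. Thus $U$ is spanned by the standard wedges containing the first basis vector but not the last.

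If $s=1$, then (a) holds.

**Step 5. If $s\ge2$, then (c) holds.**

Let $y=\operatorname{diag}(y_1,\dots,y_{m+1})$ be either $H$ or $J_0$. Its entries are rational and non-increasing. Since $2$ is an eigenvalue of $\operatorname{ad}y$, we have $y_1-y_{m+1}\ge2$. The largest and smallest eigenvalues of $y$ on $W$ differ by $2$, so
$$\sum_{i=1}^s\,(y_i-y_{m+2-i})=2 .$$
All terms are non-negative. Hence $y_1-y_{m+1}=2$ and $y_2=\dots=y_m$.

The entries of $H$ are symmetric about $0$, because $H$ belongs to an $\mathfrak{sl}_2$-triple. So $H=\theta^\vee$. The entries of $J_0$ differ by $0$ or $\pm2$, so all but one of them are equal. Therefore
$$r=d=\binom{m-1}{s-1},\qquad \{p,q\}=\left\{\binom m{s-1},\binom ms\right\}.$$

Finally, $g\cdot s(m+1-s)=d\cdot m(m+1)$ and $\gcd(d,g)=1$, so
$$d\mid s(m+1-s). \tag{4}$$

- If $s=2$, then $m\ge3$. The value $m=3$ gives $(r,g)=(2,6)$, which is not a coprime pair. The values $m\ge4$ give the exceptional family.
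- If $s=3$, then $m\ge5$, and (4) says that $m-1$ divides $6$. So $m=7$, which gives $(15,56,\{21,35\})$.
- If $s\ge4$, put $n=m+1\ge8$. Then (4) is impossible, because
$$d\ge\binom{n-2}{3}\ge\frac16\cdot\frac{3n}4\cdot\frac{5n}8\cdot4>\frac{n^2}4\ge s(n-s).$$

This proves the Proposition. ∎

## 3. Proof of the Theorem

We use the following standard results. They hold for every abelian variety over a number field.

**(B)** (Bogomolov [Bo].) The algebra $\mathfrak G_\ell$ is algebraic and contains the scalars. Thus $\mathfrak G_\ell=\mathbb Q_\ell\oplus\mathfrak g_\ell$.

**(D)** (Deligne, Borovoi, Piatetski-Shapiro; see [De2, 2.9 and 2.11].) We have $\mathfrak g_\ell\subset\mathfrak h\otimes\mathbb Q_\ell$.

**(F)** (Faltings [Fa].) The $\mathfrak G_\ell$-module $V_\ell$ is semisimple, with commutant $\operatorname{End}(A_{\bar K})\otimes\mathbb Q_\ell$.

**(G)** (Grothendieck [Gr, §§2, 3, 9].) At a place $v\nmid\ell$ of semistable reduction, inertia acts by $\gamma\mapsto1+t_\ell(\gamma)\mathcal N$. Here $t_\ell$ is the tame character onto $\mathbb Z_\ell$, $\mathcal N^2=0$, and $\operatorname{rk}\mathcal N$ is the toric rank. In particular $\mathcal N\in\mathfrak g_\ell$.

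**(HT)** (Tate and Raynaud, see [Ta], [Fo]; Sen [Sen, Thm. 1].) An embedding $\bar K\to\mathbb C_\ell$ gives a functorial decomposition $V_\ell\otimes\mathbb C_\ell=V^{(0)}\oplus V^{(1)}$, with $V^{(1)}\cong\operatorname{Lie}(A)\otimes_K\mathbb C_\ell(1)$. The projector onto $V^{(1)}$ lies in $\mathfrak G_\ell\otimes\mathbb C_\ell$.

**(LP)** (Larsen–Pink [LP, Thm. 4.3].) If the Mumford–Tate conjecture for $A$ holds for one prime $\ell$, then it holds for all $\ell$.

**The signature.** We first check that $p,q>0$. Otherwise $k$ acts by complex scalars on $V_{\mathbb R}=\operatorname{Lie}(A_{\mathbb C})$. Every $k$-linear endomorphism of $V$ is then complex linear, so $M_g(k)\subset\operatorname{End}(A_{\mathbb C})\otimes\mathbb Q=k$. This contradicts $g\ge2r\ge2$.

The Hodge group is the smallest $\mathbb Q$-subgroup of $\operatorname{GL}(V)$ whose real points contain the circle $|z|=1$, acting through the complex structure. The $k\otimes\mathbb R$-linear determinant of $z$ is $z^{\pm(p-q)}$. Therefore
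$$p=q\quad\Longrightarrow\quad\mathfrak h\subset\mathfrak{su}. \tag{5}$$

**The module $W$.** A finite extension of $K$ changes neither $\mathfrak G_\ell$ nor the toric rank. So we may assume that all endomorphisms of $A$ are defined over $K$. By (LP) we may take $\ell$ prime to $v$. Put $C=\mathbb C_\ell$.

Let $V\otimes C=W\oplus W'$ be the decomposition into the two eigenspaces of $k$, each of dimension $g$. The Rosati involution is complex conjugation on $k$. Hence $W$ and $W'$ are isotropic, and the polarization identifies $W'$ with $W^*$. Restriction to $W$ identifies $\mathfrak u\otimes C$ with $\mathfrak{gl}(W)$ and $\mathfrak{su}\otimes C$ with $\mathfrak{sl}(W)$. An element $x\in\mathfrak{gl}(W)$ acts on $W\oplus W^*$ as $x\oplus(-x^{t})$. By (D),
$$\mathfrak g:=\mathfrak g_\ell\otimes C\ \subset\ \mathfrak h\otimes C\ \subset\ \mathfrak{gl}(W). \tag{6}$$
By (B) and (F), the $\mathfrak g$-module $W\oplus W^*$ is semisimple with commutant $C\times C$. So $W$ and $W^*$ are irreducible and non-isomorphic.

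**The two operators.** By (G), $\mathcal N=N\oplus(-N^t)$ for some $N\in\mathfrak g$ with $N^2=0$ and $\operatorname{rk}N=r$.

Let $\Phi$ be the projector in (HT). The involution $2\Phi-1$ has trace zero on $V\otimes C$, so it lies in $\mathfrak g$ by (B). Let $J$ be its restriction to $W$. The $1$-eigenspace of $J$ is $W\cap V^{(1)}$. By functoriality, this is isomorphic to one of the two $k$-eigenspaces of $\operatorname{Lie}(A)\otimes_KC$. So the eigenspaces of $J$ have dimensions $p$ and $q$, in some order.

**Conclusion.** Apply the Proposition. Case (c) is excluded by hypothesis.

Suppose $p\neq q$. Then (b) fails, so $\mathfrak g\supset\mathfrak{sl}(W)$. Since $\operatorname{tr}J\ne0$, we get $\mathfrak g=\mathfrak{gl}(W)$. By (6), $\mathfrak g=\mathfrak h\otimes C=\mathfrak u\otimes C$.

Suppose $p=q$. By (5) and (6), $\mathfrak g\subset\mathfrak h\otimes C\subset\mathfrak{sl}(W)$, so $\mathfrak g=\mathfrak s$. Then (b) fails, because $W\not\cong W^*$ as $\mathfrak g$-modules. So $\mathfrak g=\mathfrak{sl}(W)$, and $\mathfrak g=\mathfrak h\otimes C=\mathfrak{su}\otimes C$.

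In both cases the inclusion (D) is an equality, and $\mathfrak h$ is as stated. ∎
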